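\documentclass[paper=a4,english,fontsize=11pt,parskip=half,abstract=true]{scrartcl}
\usepackage{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=20mm,right=20mm,top=30mm,bottom=30mm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathrm{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Char}{\operatorname{Char}}
\newcommand{\Ker}{\operatorname{Ker}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\title{Universally extendible characters\\ via linear dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
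\frenchspacing
\maketitle

\begin{abstract}\noindent
Sambale has determined the ordinary and Brauer characters of a finite group $N$
that extend, with values in a prescribed field, to all finite groups which
contain $N$ as a normal subgroup and fix the character. We give a short proof
of his theorem. It replaces Clifford theory by the fact that the $d\times d$
matrices form a space of dimension $d^2$. The argument also applies to
representations over any integral domain, completely reducible or not.
\end{abstract}

\section{Introduction}\label{sec:intro}

Throughout, ``group'' means finite group. Whether an invariant character of a
normal subgroup $N\unlhd G$ extends to $G$ usually depends on $G$. The
classical criteria for irreducible characters reflect this: they require, for
instance, that $G/N$ be cyclic or of order prime to $|N|$ (see
\cite[Theorems~(8.12) and (8.13)]{Navarro}). Recently, Sambale~\cite{Sambale}
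described the characters that extend no matter what $G$ is. The purpose of this
note is to prove his theorem using no character theory beyond the definitions.

We adopt the notation of \cite{Sambale}. For a prime $p$, the set $\Char_p(N)$
consists of the Brauer characters afforded by the representations of $N$ over a
fixed algebraically closed field of characteristic $p$. For $p=0$ it consists
of the complex characters, and all elements count as $p$-regular. Characters
may be reducible. By $\Ker(\theta)$ we mean the set of elements acting trivially
on all composition factors of a module affording $\theta$. In particular, it
contains the kernel of every representation affording $\theta$.

For $x\in N$ let $\kappa_x\in\Inn(N)$ be the automorphism $y\mapsto xyx^{-1}$.
If $\Z(N)\le\Ker(\theta)$, then $\theta$ comes from a character
$\overline\theta$ of $\Inn(N)\cong N/\Z(N)$. It is determined by
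$\overline\theta(\kappa_x)=\theta(x)$ for $p$-regular $x\in N$, as
$p$-regular elements of a quotient lift to $p$-regular elements. We write
$\Aut(N)_\theta$ for the stabilizer of $\theta$ in $\Aut(N)$.

\begin{Def}\label{def:over}
Let $\Inn(N)\le A\le\Aut(N)$. An \emph{$A$-overgroup} of $N$ is a group
$G\trianglerighteq N$ such that every automorphism of $N$ induced by
conjugation in $G$ belongs to $A$. For $A=\Aut(N)_\theta$ this says that
$\theta$ is $G$-invariant, and we speak of an \emph{overgroup of $\theta$}.
\end{Def}

\begin{Thm}[{Sambale \cite[Theorem~1.2]{Sambale}}]\label{thm:main}
For $p\ge0$, $\theta\in\Char_p(N)$ and a subfield $F$ of $\CC$, the following
are equivalent:
\begin{enumerate}
\item[\textup{(1)}] Every overgroup $G$ of $\theta$ has an $F$-valued character
$\chi\in\Char_p(G)$ with $\chi_N=\theta$.
\item[\textup{(2)}] $\Z(N)\le\Ker(\theta)$, and $\overline\theta$ extends to an
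$F$-valued character in $\Char_p(\Aut(N)_\theta)$.
\end{enumerate}
\end{Thm}

The substance of the theorem is (1)$\Rightarrow$(2). Sambale embeds $N$ as a
twisted diagonal in $(N\wr A_k)\rtimes\Aut(N)_\theta$, where $A_k$ is the
alternating group, and analyzes the irreducible constituents of an extension on
$N\wr A_k$. He uses the description of the irreducible Brauer characters of
direct products, Clifford's theorem and the simplicity of $A_k$. The central
$p$-elements require a separate argument.

We keep his idea of comparing $x$ with $\kappa_x$ in such a group, but none of
these tools is needed. We define the overgroup inside the normalizer of $N$ in a
symmetric group, so that $N$ is normal by definition. A dimension count then
shows that $x$ and $\kappa_x$ are represented by the same matrix, for all
$x\in N$ and in every characteristic.

Both devices have precedents. Realizing automorphisms inside the symmetric
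group on a free $N$-set is the classical holomorph construction, used for
example by P.~Hall~\cite{Hall}. Ab\'ert~\cite{Abert} bounded degrees of
representations from below by playing commutation relations against linear
dependence of matrices (see also \cite{KS}). Our use of a transposition is close
to the proof by D'Alconzo and Di~Scala~\cite{DD} that the natural action of
$S_k$, $k>2$, cannot be realized on vectors in dimension less than $k-1$ (see
also \cite{DGHKM}). We do not rely on any of these results.

The complete proof is given in Section~\ref{sec:proof}. In
Section~\ref{sec:consequences} we obtain a version for representations.

\section{Proof of the main theorem}\label{sec:proof}

Permutations are composed from right to left, and $S_k$ is the symmetric group
on $\{1,\ldots,k\}$.

\begin{Lem}\label{lem:key}
Let $\Inn(N)\le A\le\Aut(N)$ and $d\ge1$. There is an $A$-overgroup $G$ of $N$
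containing $A$ as a subgroup such that
\[\Delta(\kappa_x)=\Delta(x)\qquad(x\in N)\]
for every representation $\Delta$ of $G$ of degree $d$ over any field.
\end{Lem}

\begin{proof}
Put $k:=(d^2+2)|N|$ and $\Omega:=N\times\{1,\ldots,k\}$. We regard $N$, $A$ and
$S_k$ as subgroups of $\Sym(\Omega)$ through the faithful actions
\[x(y,i):=(xy,i),\qquad\alpha(y,i):=(\alpha(y),i),\qquad
\sigma(y,i):=(y,\sigma(i)),\]
where $x\in N$, $\alpha\in A$ and $\sigma\in S_k$. Let $G$ be the group of all
permutations of $\Omega$ that normalize $N$ and induce on it an automorphism
from $A$. Then $G$ is an $A$-overgroup of $N$. It contains $A$, because
$\alpha x\alpha^{-1}=\alpha(x)$. It also contains every permutation
centralizing $N$, and in particular $S_k$.

Fix $x\in N$. Let $r_i$ be the permutation that sends $(y,i)$ to $(yx^{-1},i)$
for all $y\in N$ and fixes the other points. Since left and right
multiplications commute, $r_i\in G$. Evaluating on $\Omega$ gives
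\begin{equation}\label{eq:relations}
r_i^{|N|}=1,\qquad\sigma r_i\sigma^{-1}=r_{\sigma(i)}\quad(\sigma\in S_k),
\qquad\kappa_x=xr_1\cdots r_k.
\end{equation}

The matrices $R_i:=\Delta(r_i)$ span a space of dimension at most $d^2\le k-2$.
Hence there are indices $a\ne b$ such that this space is already spanned by the
$R_i$ with $i\ne a,b$. Let $\tau\in S_k$ be the transposition of $a$ and $b$. By
\eqref{eq:relations}, $\Delta(\tau)$ commutes with these spanning matrices, and
therefore with $R_a$. Thus
\[R_a=\Delta(\tau)R_a\Delta(\tau)^{-1}=R_b.\]
Conjugating by $\Delta(\sigma)$ gives $R_{\sigma(a)}=R_{\sigma(b)}$ for all
$\sigma\in S_k$, so $R_1=\ldots=R_k$. As $|N|$ divides $k$,
\eqref{eq:relations} yields $\Delta(\kappa_x)=\Delta(x)R_1^k=\Delta(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $A:=\Aut(N)_\theta$.

(1)$\Rightarrow$(2): Take $G$ from Lemma~\ref{lem:key} with $d=\theta(1)$. By
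(1), $\theta$ has an $F$-valued extension $\chi$ to $G$. Let $\Delta$ be a
representation affording $\chi$. For $z\in\Z(N)$ we have
$\Delta(z)=\Delta(\kappa_z)=1$, whence $\Z(N)\le\Ker(\theta)$. For $p$-regular
$x\in N$ we have $\chi(\kappa_x)=\chi(x)=\theta(x)$. So the restriction
$\chi_A$ is an $F$-valued extension of $\overline\theta$.

(2)$\Rightarrow$(1): As in \cite{Sambale}, let $\psi$ be an $F$-valued
extension of $\overline\theta$ to $A$, let $G$ be an overgroup of $\theta$, and
let $\gamma\colon G\to A$ be given by conjugation on $N$. Then
$\psi\circ\gamma\in\Char_p(G)$ is $F$-valued, and
$\psi(\gamma(x))=\overline\theta(\kappa_x)=\theta(x)$ for $p$-regular $x\in N$.
\end{proof}

\begin{Rem}
The centralizer of $N$ in $\Sym(\Omega)$ is $N\wr S_k$, so
$G\cong(N\wr S_k)\rtimes A$. This is Sambale's group with $S_k$ in place of
$A_k$, and the last relation in \eqref{eq:relations} corresponds to his
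identity $\kappa_x=\delta(x)x$. His analysis allows smaller values of $k$, but
the size of $G$ plays no role in the theorem.
\end{Rem}

\section{Consequences}\label{sec:consequences}

Lemma~\ref{lem:key} is an identity between matrices, so it also applies to
representations that are not determined by their characters. For a
representation $\Theta$ of $N$ with $\Z(N)\le\Ker(\Theta)$, define the
representation $\overline\Theta$ of $\Inn(N)$ by
$\overline\Theta(\kappa_x):=\Theta(x)$.

\begin{Thm}\label{thm:reps}
Let $D$ be an integral domain, $\Theta\colon N\to\GL(d,D)$ a representation and
$\Inn(N)\le A\le\Aut(N)$. Then $\Theta$ extends over $D$ to every $A$-overgroup
of $N$ if and only if $\Z(N)\le\Ker(\Theta)$ and $\overline\Theta$ extends over
$D$ to $A$.
\end{Thm}

\begin{proof}
Let $\Delta\colon G\to\GL(d,D)$ extend $\Theta$, where $G$ is the group from
Lemma~\ref{lem:key}. Applying the lemma over the field of fractions of $D$, we
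get $\Theta(x)=\Delta(\kappa_x)$ for all $x\in N$. Hence
$\Z(N)\le\Ker(\Theta)$, and $\Delta_A$ extends $\overline\Theta$. Conversely,
if $\Gamma$ extends $\overline\Theta$ to $A$ and $G$ is any $A$-overgroup with
conjugation map $\gamma\colon G\to A$, then $\Gamma\circ\gamma$ extends
$\Theta$.
\end{proof}

Choosing for $A$ the stabilizer of the similarity class of $\Theta$ gives the
exact analog of Theorem~\ref{thm:main}, while $A=\Aut(N)$ covers all groups
$G\trianglerighteq N$. Over a subfield of $\CC$, representations with the same
character are similar, and we recover the result on realizable extensions in
\cite[Theorem~4.1]{Sambale}. In positive characteristic,
Theorem~\ref{thm:reps} detects obstructions that Brauer characters miss.

\begin{Ex}
Let $N\ne1$ be a $p$-group and let $\Theta$ be its regular representation over
$\FF_p$. The Brauer character of $\Theta$ is $|N|1_N$, which extends to every
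$G\trianglerighteq N$. The similarity class of $\Theta$ is also invariant under
$\Aut(N)$. However, $\Theta$ is faithful and $\Z(N)\ne1$. By
Theorem~\ref{thm:reps}, there is a group $G\trianglerighteq N$ to which
$\Theta$ does not extend.
\end{Ex}

\begin{thebibliography}{9}

\bibitem{Abert}
M. Ab\'ert, \textit{Representing graphs by the non-commuting relation}, Publ.
Math. Debrecen \textbf{69} (2006), 261--269.

\bibitem{DD}
G. D'Alconzo and A.~J. Di~Scala, \textit{Representations of group actions and
their applications in cryptography}, Finite Fields Appl. \textbf{99} (2024),
102476.

\bibitem{DGHKM}
A. Devillers, M. Giudici, D.~R. Hawtin, L. Klawuhn and L. Morgan,
\textit{Linear dimension of group actions}, arXiv:2512.16079.

\bibitem{Hall}
P. Hall, \textit{Some constructions for locally finite groups}, J. London Math.
Soc. \textbf{34} (1959), 305--319.

\bibitem{KS}
S. Kionke and E. Schesler, \textit{On representations of direct products and
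the bounded generation property of branch groups}, arXiv:2301.01330.

\bibitem{Navarro}
G. Navarro, \textit{Characters and blocks of finite groups}, London
Mathematical Society Lecture Note Series, Vol. 250, Cambridge University Press,
Cambridge, 1998.

\bibitem{Sambale}
B. Sambale, \textit{Universally extendible characters}, arXiv:2610.20520.

\end{thebibliography}
\end{document}
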